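\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}

\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\HH}{{\mathord{\mathbb H}}}
\newcommand{\PP}{{\mathord{\mathbb P}}}

\begin{document}

\title{\bf The sharp Hardy-Sobolev-Maz'ya inequality in three dimensions via parabolic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benguria, Frank and Loss that the
Hardy-Sobolev-Maz'ya inequality on the three dimensional half-space holds with
the Sobolev constant. After a rearrangement in the planes parallel to the
boundary, the map $z\mapsto z^2$ reduces it to Sobolev's inequality on $\R^3$.
\end{abstract}

\section{Introduction}

Let $\HH^n=\{(x,y): x\in\R^{n-1},\ y>0\}$ with $n\ge3$. The
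Hardy-Sobolev-Maz'ya inequality \cite{M} states that, for some $C_n>0$ and all
$f\in C_c^\infty(\HH^n)$,
\begin{equation}\label{hsm}
Q[f]:=\int_{\HH^n}\left[|\nabla f|^2-\frac{|f|^2}{4y^2}\right]dx\,dy
\ \ge\ C_n\left(\int_{\HH^n}|f|^{\frac{2n}{n-2}}\,dx\,dy\right)^{\frac{n-2}{n}} .
\end{equation}
For $n\ge4$ the best constant lies below the Sobolev constant and is attained
\cite{TT}. This note is about the case $n=3$, where neither is true.

Two other ways of writing $Q$ will be needed. If $f\in H^1(\HH^3)$ has compact
support in $\HH^3$ and $f=\sqrt y\,g$, then
$|\nabla f|^2-|f|^2/4y^2=y|\nabla g|^2+\frac12\partial_y|g|^2$. The last term
integrates to zero, so that
\begin{equation}\label{ground}
Q[f]=\int_{\HH^3}|\nabla g|^2\,y\,dx\,dy\ .
\end{equation}
In particular $Q^{1/2}$ is a norm on $C_c^\infty(\HH^3)$. We call the
completion $\mathcal D$. Next, let $\PP^3$ be hyperbolic space, realized as
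$\HH^3$ with the metric $y^{-2}(dx^2+dy^2)$, and put $k=\sqrt y\,f=yg$. Since
$y^{-1}|\nabla k|^2-y^{-3}|k|^2=y|\nabla g|^2+\partial_y|g|^2$, we have
\begin{equation}\label{dictionary}
\int_{\PP^3}\left[|\nabla_{\PP}k|^2-|k|^2\right]d{\rm Vol}=Q[f]\ ,\qquad
\int_{\PP^3}|k|^6\,d{\rm Vol}=\int_{\HH^3}|f|^6\,dx\,dy\ .
\end{equation}

Recall also the sharp Sobolev inequality of Aubin \cite{A} and Talenti
\cite{T} (see \cite[Theorem 8.3]{LL}): for all $u\in H^1(\R^3)$,
\begin{equation}\label{sobolev}
\int_{\R^3}|\nabla u|^2\ \ge\ S_3\left(\int_{\R^3}|u|^6\right)^{\frac13},
\qquad S_3=3(\pi/2)^{4/3}\ ,
\end{equation}
and no larger constant works for all $u\in C_c^\infty(\R^3)$. Benguria, Frank
and Loss \cite{BFL} discovered that subtracting the Hardy term costs nothing in
this constant.

\begin{thm}\label{main}
For all $f\in C_c^\infty(\HH^3)$,
\begin{equation}\label{mainineq}
\int_{\HH^3}|\nabla f|^2\,dx\,dy\ \ge\ \int_{\HH^3}\frac{|f|^2}{4y^2}\,dx\,dy
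+S_3\left(\int_{\HH^3}|f|^6\,dx\,dy\right)^{\frac13} .
\end{equation}
Equivalently, for all $k\in C_c^\infty(\PP^3)$,
\begin{equation}\label{hyperbolic}
\int_{\PP^3}|\nabla_{\PP}k|^2\,d{\rm Vol}\ \ge\ \int_{\PP^3}|k|^2\,d{\rm Vol}
+S_3\left(\int_{\PP^3}|k|^6\,d{\rm Vol}\right)^{\frac13} .
\end{equation}
The constant $S_3$ is the best possible, and both inequalities are strict for
nonzero functions. More generally, $Q[f]>S_3\Vert f\Vert_6^2$ for every
nonzero $f\in\mathcal D$.
\end{thm}

We know of four earlier proofs. The original one \cite{BFL} obtains the Green
function of $-\Delta-\frac1{4y^2}$ from a heat kernel, bounds it by the Coulomb
kernel, and applies duality and Lieb's sharp Hardy-Littlewood-Sobolev
inequality \cite{L}. Lu and Yang \cite{LY} compare Green functions as well,
using Fourier analysis on hyperbolic space. Mancini and Sandeep \cite{MS}
combine a compactness argument with a nonexistence theorem for the
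Euler-Lagrange equation. Closest to this note is the recent work of Do,
Ganguly, Lam and Lu \cite{DGLL} on the $p$-Laplacian (see also Nguyen
\cite{N}). They symmetrize about a point of hyperbolic space and then compare
with a radial Euclidean function. For Theorem \ref{main} the comparison amounts
to multiplication by $\sinh\rho/\rho$, with $\rho$ the geodesic distance. That
step is short, but the reduction to radial functions rests on the
P\'olya-Szeg\H{o} principle for hyperbolic space.

Our proof shares this outline, a symmetrization followed by a substitution, but
it is entirely Euclidean. The point is that symmetry about a vertical
{\it axis} is already enough, and this can be had from the ordinary
rearrangement in $\R^2$, which leaves the Hardy term unchanged. For a function
of $r=|x|$ and $y$, the weight in (\ref{ground}) becomes $ry$. This is half the
imaginary part of $(r+iy)^2$, and so squaring turns $Q$ into a Dirichlet
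integral on $\R^3$. Besides (\ref{sobolev}) and textbook properties of the
planar rearrangement, only calculus is used.

The ingredients themselves are old. Formula (\ref{ground}) is standard and is
used in \cite{BFL}. Rearrangement parallel to the boundary appears in this
subject in, e.g., \cite{S}. The quadratic map defines parabolic coordinates,
and it is the axially symmetric form of the Hopf, or Kustaanheimo-Stiefel, map
\cite{KS}. Pacella and Srikanth \cite{PS} used it to pass from doubly symmetric
elliptic problems in $\R^{2m}$ to axially symmetric ones in $\R^{m+1}$, and
identity (\ref{energy}) below is the energy version of their case $m=2$. What
we have not found in the literature is the observation that this map also
controls the $L^6$ norm in (\ref{mainineq}) with the exact constant, and thus
proves the theorem.

Section \ref{parabolic} treats axially symmetric functions. In Section
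\ref{general} we remove the symmetry assumption and deduce Theorem \ref{main}.
The standard facts about rearrangement are recalled in the Appendix.

\section{Parabolic coordinates}\label{parabolic}

\begin{lm}\label{axial}
Let $f\in H^1(\HH^3)$ have compact support in $\HH^3$ and depend only on $|x|$
and $y$. Then
\begin{equation}\label{axialineq}
Q[f]\ \ge\ S_3\left(\int_{\HH^3}\Big(1+\frac{|x|^2}{y^2}\Big)|f|^6\,dx\,dy\right)^{\frac13} .
\end{equation}
\end{lm}

\begin{proof}
Let $g=f/\sqrt y$. The map
\begin{equation}
\Phi(x,y)=(\xi,t):=(2yx,\ |x|^2-y^2)
\end{equation}
is a diffeomorphism from $\HH^3$ onto $\R^3$ minus the half-line
$\{\xi=0,\ t\ge0\}$, its inverse being given by
$2y^2=\sqrt{|\xi|^2+t^2}-t$ and $x=\xi/2y$. Hence $u=g\circ\Phi^{-1}$, extended
by zero, is a compactly supported function in $H^1(\R^3)$. It depends only on
$s=|\xi|$ and $t$. With $r=|x|$ we have
\begin{equation}
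t+is=(r+iy)^2\ ,
\end{equation}
which is a conformal map of the quadrant $\{r,y>0\}$ onto the half-plane
$\{s>0\}$. Therefore
\[
s=2ry\ ,\qquad ds\,dt=4(r^2+y^2)\,dr\,dy\ ,\qquad
|u_s|^2+|u_t|^2=\frac{|g_r|^2+|g_y|^2}{4(r^2+y^2)}\ .
\]
The volume elements are $2\pi s\,ds\,dt$ on $\R^3$ and $2\pi r\,dr\,dy$ on
$\HH^3$. Using (\ref{ground}) and $|g|^6=|f|^6/y^3$ we find
\begin{align}
\int_{\R^3}|\nabla u|^2&=2\pi\iint\left(|g_r|^2+|g_y|^2\right)2ry\,dr\,dy=2\,Q[f]\ ,
\label{energy}\\
\int_{\R^3}|u|^6&=2\pi\iint|g|^6\,8ry\,(r^2+y^2)\,dr\,dy
=8\int_{\HH^3}\Big(1+\frac{|x|^2}{y^2}\Big)|f|^6\,dx\,dy\ .
\end{align}
Since $8^{1/3}=2$, inequality (\ref{axialineq}) is exactly (\ref{sobolev}) for
the function $u$.
\end{proof}

\section{The $L^6$-estimate for general functions}\label{general}

For a function $f$ on $\HH^3$, let $f^*(\cdot,y)$ be the symmetric decreasing
rearrangement of $|f(\cdot,y)|$ in $\R^2$, taken for each $y$ separately. This
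operation preserves $\int|f|^6$ and $\int|f|^2/y^2$, and it does not increase
$\int|\nabla f|^2$ (Lemma \ref{steiner}). Thus $Q[f]\ge Q[f^*]$, and Lemma
\ref{axial} applied to $f^*$ gives the following.

\begin{cl}\label{weighted}
For all $f\in C_c^\infty(\HH^3)$,
\begin{equation}\label{weightedineq}
Q[f]\ \ge\ S_3\left(\int_{\HH^3}|f|^6\,dx\,dy
+\int_{\HH^3}\frac{|x|^2}{y^2}\,(f^*)^6\,dx\,dy\right)^{\frac13} .
\end{equation}
\end{cl}

\begin{proof}[Proof of Theorem \ref{main}]
The last integral in (\ref{weightedineq}) is positive unless $f=0$. This proves
(\ref{mainineq}) and its strictness, and (\ref{hyperbolic}) is the same
statement by (\ref{dictionary}).

Any $u\in C_c^\infty(\R^3)$ has a translate $f$ supported in $\HH^3$, and
$Q[f]\le\int|\nabla u|^2$. A constant larger than $S_3$ in (\ref{mainineq})
would therefore improve (\ref{sobolev}), which is impossible.

Finally, let $f_j\in C_c^\infty(\HH^3)$ be a Cauchy sequence for $Q^{1/2}$. By
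(\ref{mainineq}) it converges in $L^6$ to some $f$, and by (\ref{ground})
$\nabla(f_j/\sqrt y)$ converges in $L^2(y\,dx\,dy)$, necessarily to
$\nabla(f/\sqrt y)$. This identifies $\mathcal D$ with a subspace of $L^6$ on
which $Q$ is given by (\ref{ground}). By Lemma \ref{steiner}, $f_j^*\to f^*$ in
$L^6$, hence almost everywhere along a subsequence. Fatou's lemma now extends
(\ref{weightedineq}) to $f$, and so $Q[f]>S_3\Vert f\Vert_6^2$ unless $f=0$.
\end{proof}

The proof shows what is special about three dimensions. On $\HH^n$ the weight
in (\ref{ground}) becomes $r^{n-2}y$, and this is a function of $s=2ry$ only if
$n=3$. It also accounts for the Green function behind the proof in \cite{BFL}.
For $p\in\HH^3$, $q=(0,y')$ and $\bar q=(0,-y')$ one has
\[
|\Phi(p)-\Phi(q)|=|(r+iy)^2+y'^2|=|p-q|\,|p-\bar q|\ ,
\]
so their kernel $\sqrt{yy'}\,(2\pi|p-q|\,|p-\bar q|)^{-1}$ is $2\sqrt{yy'}$
times the Coulomb kernel, read in parabolic coordinates. We do not address the
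further results of \cite{BFL} on fractional powers of $-\Delta-\frac1{4y^2}$.

\section{Appendix}

For $h\in L^p(\R^2)$, $1\le p<\infty$, the rearrangement $h^*$ is the radial
nonincreasing function for which $\{h^*>\tau\}$ is the centered open disc with
the same area as $\{|h|>\tau\}$, for every $\tau>0$. We use three facts
\cite[Section 3.3, Theorem 3.5 and Lemma 7.17]{LL}:
\begin{equation}\label{planar}
\Vert h^*\Vert_p=\Vert h\Vert_p\ ,\qquad
\Vert h_1^*-h_2^*\Vert_p\le\Vert h_1-h_2\Vert_p\ ,\qquad
\Vert\nabla h^*\Vert_2\le\Vert\nabla h\Vert_2\ .
\end{equation}
In the third, $h\in H^1(\R^2)$, and $h^*\in H^1(\R^2)$ is part of the
conclusion. The last two are usually stated for nonnegative functions. They
extend to complex ones because $\big||h_1|-|h_2|\big|\le|h_1-h_2|$ and
$\big|\nabla|h|\big|\le|\nabla h|$. The next lemma is the classical statement
about symmetrization with respect to an axis. We include its derivation from
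(\ref{planar}) for completeness.

\begin{lm}\label{steiner}
{\rm a)} The map $f\mapsto f^*$ preserves the norm of $L^6(\HH^3)$ and does not
increase distances in this space.

\noindent
{\rm b)} If $f\in C_c^\infty(\HH^3)$, then $f^*$ belongs to $H^1(\HH^3)$, has
compact support in $\HH^3$, and satisfies
$\Vert f^*/y\Vert_2=\Vert f/y\Vert_2$ and
$\Vert\nabla f^*\Vert_2\le\Vert\nabla f\Vert_2$.
\end{lm}

\begin{proof}
The function $f^*$ is measurable, because $f^*(x,y)>\tau$ precisely when
$\pi|x|^2$ is less than the area of $\{|f(\cdot,y)|>\tau\}$. This also shows
that if $f$ is supported in a cylinder $\{|x|\le R,\ a\le y\le b\}$, then so is
$f^*$. Applying (\ref{planar}) for each $y$ and integrating in $y$ gives a),
the identity in b), and $\Vert\nabla_xf^*\Vert_2\le\Vert\nabla_xf\Vert_2$.

For the remaining derivative, extend $f$ by zero to $\R^3$. The second fact in
(\ref{planar}) gives, for $\varepsilon>0$,
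\begin{align*}
\int_{\R^3}|f^*(x,y+\varepsilon)-f^*(x,y)|^2\,dx\,dy
&\le\int_{\R^3}|f(x,y+\varepsilon)-f(x,y)|^2\,dx\,dy\\
&\le\varepsilon^2\,\Vert\partial_yf\Vert_2^2\ .
\end{align*}
The difference quotients of $f^*$ in $y$ are thus bounded in $L^2$ by
$\Vert\partial_yf\Vert_2$, and the same bound holds for their distributional
limit $\partial_yf^*$.
\end{proof}

\end{document}
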